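\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\Ban}{\mathbf{Ban}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\tr}{\operatorname{tr}}

\title{A categorical derivation of noncommutative integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leinster proved that the $L^p$ functor on finite measure spaces is initial
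among the functors satisfying four axioms. We remove the hypothesis of
commutativity for $1\le p\le\infty$, and that of finiteness for $p<\infty$.
On von Neumann algebras of arbitrary type, equipped with normal semifinite
faithful weights, the initial object is the Haagerup $L^p$ functor with its
exact norm. The axioms mention only projections, their weights and tensor
products, and they define the largest category in which $L^p$ can be
initial. Two of Leinster's axioms have to be replaced by a new one. We
determine precisely the finite weights for which the original axioms suffice.
\end{abstract}

\section{Introduction}

The $L^p$ spaces of a von Neumann algebra are basic objects of
noncommutative analysis, but it takes a long time to say what they are.
Haagerup's construction \cite{HaLp} starts with Tomita--Takesaki theory,
forms the crossed product by the modular group, finds a trace on it, and
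picks out the measurable operators that are homogeneous for the dual action.
The interpolation construction of Kosaki \cite{Ko} and Terp \cite{Te} needs
modular theory too. This paper characterizes the resulting spaces by a
universal property whose statement uses none of that apparatus.

The model is a theorem of Leinster \cite[Theorem~B and Theorem~3.7]{Le}.
Let $\Ban$ be the category of Banach spaces and linear contractions.
Consider a functor $F$ from finite measure spaces to $\Ban$, covariant for
embeddings and contravariant for measure-preserving maps, together with an
element $v_X\in F(X)$ for each $X$. Suppose that
\begin{itemize}
\item[\textbf{(I)}] $(Fi)(v_Y)+(Fj)(v_Z)=v_X$ for complementary embeddings
$i\colon Y\to X$ and $j\colon Z\to X$;
\item[\textbf{(II)}] the maps induced by measure-preserving maps preserve $v$;
\item[\textbf{(III)}] $\|v_X\|\le\mu_X(1)^{1/p}$, where $\mu_X(1)$ is the
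total measure of $X$;
\item[\textbf{(IV)}] $\|(Fi)(u)+(Fj)(w)\|\le(\|u\|^p+\|w\|^p)^{1/p}$ for
$i,j$ as in (I), $u\in F(Y)$ and $w\in F(Z)$.
\end{itemize}
Leinster's theorem is that the initial such pair is $(L^p,I)$, where $I_X$
is the constant function $1$.

Now let a \textbf{space} $X=(M,\mu)$ be a von Neumann algebra with a normal
semifinite faithful weight. Call $X$ \textbf{finite} if $\mu(1)<\infty$, and
a projection $e$ \textbf{integrable} if $\mu(e)<\infty$. Corners $eMe$ play
the part of measurable subsets, and unital weight-preserving homomorphisms
that of measure-preserving maps. With $v_X$ given for finite $X$, axioms
(I)--(IV) still make sense. They turn out not to characterize $L^p$, but the
following change repairs them.

A \textbf{charge} on $X$ is a complex function $m$ on the integrable
projections such that $m(e+f)=m(e)+m(f)$ whenever $ef=0$. It is
\textbf{$p$-bounded} if $|m(e)|\le\mu(e)^{1/p}$ for all $e$. A
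\textbf{square} of $m$ is a charge $m'$ on $X\otimes X$ such that
\[
m'(e\otimes f)=m(e)\overline{m(f)}.
\]
Say that $m$ is \textbf{stably $p$-bounded} if there is a sequence
$m=m_0,m_1,m_2,\ldots$ of $p$-bounded charges, each a square of the one
before.

In a pair $(F,v)$ satisfying (I), each integrable projection $e$ gives an
element $v^X_e\in F(X)$, the image of the distinguished element of the
corner $eMe$. The \textbf{charges of $(F,v)$} are the charges
$e\mapsto\lambda(v^X_e)$ with $\lambda$ in the unit ball of $F(X)^*$. Axiom
(III) says that they are all $p$-bounded. We discard (IV), and strengthen
(III) to:
\begin{itemize}
\item[\textbf{(S)}] every charge of $(F,v)$ is stably $p$-bounded.
\end{itemize}
Let $\Q^p$ be the category of pairs satisfying (I), (II) and (S). When
$p=\infty$ we use only finite spaces. From now on $L^p$ is the
noncommutative $L^p$ space, and $I_X$ is the identity operator of a finite
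space $X$.

\begin{thmone}
For $1\le p\le\infty$, the initial object of $\Q^p$ is $(L^p,I)$. Moreover,
every pair $(F,v)$ that receives a map from $(L^p,I)$ belongs to $\Q^p$.
\end{thmone}

This is Theorem~\ref{thm:main}, and it goes beyond Leinster's theorem in
three respects.

First, it needs neither commutativity nor a trace. In particular, it applies
to all algebras of type III. It determines their $L^p$ spaces up to
isometric isomorphism, by axioms that do not refer to the modular group.

Second, for $p<\infty$ the weight may be infinite. So every von Neumann
algebra is covered, and the Schatten classes and $L^p(\R)$ are special cases.

Third, the hypothesis on $(F,v)$ cannot be weakened. On classical measure
spaces, Leinster's axioms imply ours, and for $p>1$ the converse fails
(Remark~\ref{rmk:classical}).

Axiom (S) follows from (III) together with a weak form of Fubini's theorem,
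which gives a second universal property (Corollary~\ref{cor:fubini}). As in
the classical case, initiality also characterizes the integral
(Proposition~\ref{propn:int}).

One would still like to know when the original axioms are enough. Say that
they \textbf{suffice at $X$} if, for every pair $(F,v)$ satisfying
(I)--(IV), some contraction $L^p(X)\to F(X)$ sends each integrable
projection $e$ to $v^X_e$.

\begin{thmtwo}
Axioms \textup{(I)--(IV)} suffice at a finite space $(M,\mu)$ if and only if
$M$ has no direct summand of type $\mathrm{I}_2$ and
\begin{itemize}
\item for real scalars, $p\in\{1,\infty\}$ or $\mu$ is a trace;
\item for complex scalars, $p=\infty$ or $M$ is commutative.
\end{itemize}
\end{thmtwo}

Section~\ref{sec:one} contains the analysis, which concerns charges on a
single space. Section~\ref{sec:all} deduces the universal property, and
Section~\ref{sec:old} proves Theorem~2.

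\paragraph{Related work}
Two recent papers extend \cite{Le} in other directions. Jacques, Medwed and
Zanello \cite{JMZ} characterize the Bochner spaces over classical finite
measure spaces. Liu, Liu, Huang and Zhou \cite{LLHZ} extend Leinster's other
main theorem, on $L^p[0,1]$, to normed modules over finite-dimensional
algebras. Neither extension is treated here. The formal part of our
Section~\ref{sec:all} follows \cite{Le}.

The passage from projections to linear functionals rests on the solution of
the Mackey--Gleason problem by Bunce and Wright \cite{BW}. For earlier work
on integration against weights and on unbounded measures on projections, see
\cite{Sh,LS}. The averaging operator in Lemma~\ref{lemma:weak} comes from Van
Daele's treatment of Sakai's linear Radon--Nikodym theorem \cite{VD}. Aubrun
and Nechita \cite{AN} used tensor powers to characterize the classical $L^p$
norms.

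For a \emph{positive} normal functional on a finite space, our
Theorem~\ref{thm:scalar} is in substance known, in the language of sandwiched
R\'enyi divergences. Mosonyi and Ogawa \cite{MO} recovered these divergences
from measurements on tensor powers of matrix algebras. Their work was
extended to injective algebras in \cite{HM} and to general ones in \cite{JL}
and \cite[Lemma~VI.3]{HMT}. A universal property requires complex charges
that are not known in advance to be linear, and we also allow infinite
weights. Our proof does not use those results. The trace condition in
Theorem~2 is related to the strict inequality between measured and
sandwiched divergences of noncommuting matrices \cite{BFT}.

\paragraph{Conventions}
Banach spaces are over a field $\F\in\{\R,\C\}$. Von Neumann algebras are
complex, and may be zero. We fix $p\in[1,\infty]$, with conjugate exponent
$q$, and read $t^{1/\infty}$ as $1$ for $t>0$ and as $0$ for $t=0$. If
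$p=\infty$, all spaces are finite. For self-adjoint $a$, the spectral
projection of $a$ for $(t,\infty)$ is $\chi_t(a)$.

\section{Integration on one von Neumann algebra}
\label{sec:one}

We begin with the standard facts that we need about weights
\cite[Chapters~VII and~VIII]{Ta}, \cite{Str}. Fix a space $X=(M,\mu)$, and put
\[
\fn=\{a:\mu(a^*a)<\infty\},\qquad
\fm_+=\{a\ge0:\mu(a)<\infty\},\qquad
\fm=\operatorname{span}\fm_+ .
\]
Then $\fn$ is a left ideal and $\fn^*\fn\subseteq\fm\subseteq\fn\cap\fn^*$.
The GNS map $\Lambda\colon\fn\to H$ satisfies
$(\Lambda a\,|\,\Lambda b)=\mu(b^*a)$ and $\Lambda(xa)=x\Lambda a$, and its
graph is closed for the $\sigma$-weak and weak topologies. The modular
objects satisfy $\Lambda(x^*)=J\Delta^{1/2}\Lambda x$ for $x\in\fm$, as well
as $\mu\sigma_t=\mu$ and $\Lambda\sigma_t=\Delta^{it}\Lambda$. On a tensor
product of spaces, $\Lambda$, $\Delta$ and $\sigma_t$ are the tensor products
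of those of the factors. Every normal weight is a sum of normal positive
functionals, and $(\sum\mu_i)\otimes(\sum\nu_j)=\sum\mu_i\otimes\nu_j$.

The formula
\[
\langle x,u\rangle=(\Delta^{1/2}\Lambda x\,|\,\Lambda(u^*))
\qquad(x,u\in\fm)
\]
defines a symmetric bilinear form, with
$\langle x^*,u^*\rangle=\overline{\langle x,u\rangle}$. For each $x\in\fm$,
the functional $\langle x,-\rangle$ extends uniquely to some
$\omega_x\in M_*$. If $x\ge0$ then $\omega_x\ge0$ and $\omega_x(1)=\mu(x)$.

Terp \cite{Te}, extending Kosaki \cite{Ko}, makes $(M,M_*)$ into an
interpolation couple in which $x$ is identified with $\omega_x$. She proves
that $[M,M_*]_{1/p}$ is isometric to the Haagerup $L^p$ space for
$1<p<\infty$. The endpoint spaces are $L^\infty=M$ and $L^1=M_*$, and $\fm$
is dense in $L^p$ for $p<\infty$. We write $\|\cdot\|_p$ for the resulting
norm on $\fm$. If $\mu=\tr(D\,\cdot\,)$ on a matrix algebra, then $\|x\|_p$
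is the Schatten $p$-norm of $D^{1/2p}xD^{1/2p}$. For all conjugate exponents
$p,q\in[1,\infty]$:
\begin{itemize}
\item[(L1)] $\|x^*\|_p=\|x\|_p\le\|x\|^{1/q}\|x\|_1^{1/p}$, where
$\|x\|=\|x\|_\infty$ is the operator norm and $\|a\|_1=\mu(a)$ for $a\ge0$;
\item[(L2)] $\|x\|_p=\sup\{|\langle x,u\rangle|:u\in\fm,\ \|u\|_q\le1\}$;
\item[(L3)] $\|x\otimes y\|_p\le\|x\|_p\|y\|_p$.
\end{itemize}
Here (L2) is the usual duality theorem. Property (L3) is bilinear
interpolation \cite[Theorem~4.4.1]{BL}, since
$\omega_{x\otimes y}=\omega_x\otimes\omega_y$ for $x$ and $y$ in the
intersections of the couples.

If $\F=\C$ then $L^p(X)$ denotes the completion of $\fm$ in this norm. If
$\F=\R$ then it denotes the completion of the self-adjoint part of $\fm$.
Functionals in this section are complex-linear in either case.

\begin{thm}[Integration against a charge]
\label{thm:scalar}
A charge on $X$ is stably $p$-bounded if and only if it extends to a linear
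functional $\rho$ on $\fm$ such that $|\rho(x)|\le\|x\|_p$ for all $x$.
\end{thm}

The proof has three steps. One squaring makes the charge linear. Averaging
over the modular group then gives the required estimate up to a logarithm.
Finally, the remaining squarings remove both the average and the logarithm.

Call a linear combination of integrable projections \textbf{simple}. For
$a\in\fm_+$ and $\delta>0$, put
\[
a_\delta=\delta\sum_{j\ge1}\chi_{j\delta}(a),\qquad r_\delta=a-a_\delta .
\]
Then $a_\delta$ is simple and $0\le r_\delta\le\min(a,\delta)$, so
$\|r_\delta\|$ and $\mu(r_\delta)$ tend to $0$ with $\delta$. By (L1), the
simple elements are dense in $L^p(X)$.

Call a linear functional $\rho$ on $\fm$ \textbf{dominated} if
$|\rho(a)|\le\|a\|^{1/q}\mu(a)^{1/p}$ for all $a\in\fm_+$. In that case
$\rho(a_\delta)\to\rho(a)$, and therefore
\begin{equation}
\label{eq:layer}
|\rho(a)|\le\int_0^{\|a\|}\mu(\chi_t(a))^{1/p}\,dt .
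\end{equation}
Conversely, \eqref{eq:layer} implies that $\rho$ is dominated, because
H\"older's inequality gives
\begin{equation}
\label{eq:holder}
\int_0^s\mu(\chi_t(a))^{1/p}\,dt\le s^{1/q}\mu(a)^{1/p}\qquad(s>0).
\end{equation}
For dominated $\rho$ and $a,b\in\fn$, the identity
$b^*a=\frac14\sum_{k=0}^3i^k(a+i^kb)^*(a+i^kb)$ gives
\begin{equation}
\label{eq:pol1}
|\rho(b^*a)|\le(\|a\|+\|b\|)^{2/q}(\|\Lambda a\|+\|\Lambda b\|)^{2/p}.
\end{equation}
Write $[a]=\max\{\|a\|,\|\Lambda a\|\}$, which is a norm on $\fn$. Rescaling
$a$ and $b$ in \eqref{eq:pol1} gives
\begin{equation}
\label{eq:pol2}
|\rho(b^*a)|\le4[a][b].
\end{equation}

For the first step we use the theorem of Bunce and Wright \cite{BW}:
\emph{on a von Neumann algebra with no direct summand of type
$\mathrm{I}_2$, every bounded, finitely additive complex function on the
projections extends to a bounded linear functional.}

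\begin{lemma}
\label{lemma:linear}
A $p$-bounded charge with a $p$-bounded square extends to a dominated
functional on $\fm$.
\end{lemma}

\begin{proof}
Let $m$ be the charge and $m'$ its square.

\paragraph{Finite spaces}
Let $zM$ be the type $\mathrm I_2$ summand of $M$. By the Bunce--Wright
theorem, $m$ has a bounded linear extension on $(1-z)M$. The same is true on
$zM$. This is trivial if $m$ vanishes there, so suppose that $m(f)\ne0$ for
some $f\le z$. The algebra $zM\,\overline\otimes\,zM$ has type $\mathrm I_4$,
so $m'$ extends to a bounded functional $\rho'$ on it. Then
$x\mapsto\rho'(x\otimes f)/\overline{m(f)}$ is the required extension.

Adding the two gives a bounded functional $\rho$ on $M$ that extends $m$.
Since $\rho(a_\delta)\to\rho(a)$, it satisfies \eqref{eq:layer}, and so is
dominated.

\paragraph{Infinite spaces}
Here $p<\infty$. For $a\in\fm_+$, define
\[
\rho(a)=\int_0^\infty m(\chi_t(a))\,dt .
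\]
The integrand is right continuous, by $p$-boundedness and the normality of
$\mu$, and its modulus is at most $\mu(\chi_t(a))^{1/p}$. So by
\eqref{eq:holder}, the integral converges and
$|\rho(a)|\le\|a\|^{1/q}\mu(a)^{1/p}$. By dominated convergence,
\[
\rho(a_\delta)=\delta\sum_{j\ge1}m(\chi_{j\delta}(a))\to\rho(a).
\]
For each integrable $e$, it follows that $\rho$ agrees on $(eMe)_+$ with the
dominated functional on $eMe$ supplied by the finite case. Clearly $\rho$ is
positively homogeneous and extends $m$. It remains to prove that $\rho$ is
additive.

We claim that for integrable projections $e$ and $f$,
\begin{equation}
\label{eq:two}
|m(f)-\rho(efe)|\le4\,[f-fe]\,\bigl([f]+[fe]\bigr).
\end{equation}
The difficulty is that $e\vee f$ need not be integrable. However, $(e-f)^2$
commutes with $e$ and $f$ and is at most $2(e+f)$. Hence the projections
\[
z_\eta=e\wedge f+\chi_\eta\bigl((e-f)^2\bigr)\qquad(\eta>0)
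\]
are integrable, commute with $e$ and $f$, and increase to $e\vee f$ as
$\eta\to0$. Put $a=z_\eta f$ and $b=z_\eta fe$. In the corner
$z_\eta Mz_\eta$, apply \eqref{eq:pol2} to
$a^*a-b^*b=a^*(a-b)+(a-b)^*b$. Since $[z_\eta x]\le[x]$, this bounds
$|m(z_\eta f)-\rho(z_\eta efe)|$ by the right-hand side of \eqref{eq:two}.
Now $f-z_\eta f$ and $efe-z_\eta efe$ are positive contractions in $fMf$ and
$eMe$ respectively, and their weights tend to $0$. Letting $\eta\to0$ proves
\eqref{eq:two}.

Next let $0\le a\le c\in\fm_+$ and $e_\varepsilon=\chi_\varepsilon(c)$. If
$x^*x\le Kc$ for some constant $K$, then
\[
[x-xe_\varepsilon]^2\le
K\max\{\varepsilon,\ \mu(c(1-e_\varepsilon))\}\to0
\qquad(\varepsilon\to0).
\]
This applies to each projection $x=\chi_{j\delta}(a)$. So by \eqref{eq:two}
and linearity on $e_\varepsilon Me_\varepsilon$, we have
$\rho(e_\varepsilon a_\delta e_\varepsilon)\to\rho(a_\delta)$. It also
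applies to $x=r_\delta^{1/2}$, giving
\[
\limsup_{\varepsilon\to0}|\rho(e_\varepsilon r_\delta e_\varepsilon)|
\le\lim_{\varepsilon\to0}[r_\delta^{1/2}e_\varepsilon]^2
=\max\{\|r_\delta\|,\mu(r_\delta)\}.
\]
Letting $\delta\to0$, we conclude that
$\rho(e_\varepsilon ae_\varepsilon)\to\rho(a)$ as $\varepsilon\to0$.

Finally, given $a,b\in\fm_+$, take $c=a+b$ and pass to the limit in
\[
\rho(e_\varepsilon ae_\varepsilon)+\rho(e_\varepsilon be_\varepsilon)
=\rho(e_\varepsilon ce_\varepsilon).
\]
This gives $\rho(a)+\rho(b)=\rho(a+b)$, so $\rho$ extends linearly to $\fm$.
\end{proof}

The second step needs a convergence theorem.

\begin{lemma}
\label{lemma:conv}
Let $p<\infty$ and let $\rho$ be dominated. Suppose that a bounded sequence
$(c_k)$ in $\fm_+$ converges strongly to $c\in\fm_+$, and that
$\mu(c_k)\to\mu(c)$. Then $\rho(c_k)\to\rho(c)$.
\end{lemma}

\begin{proof}
Put $a=c^{1/2}$ and $d_k=c_k^{1/2}-a$. The $d_k$ are self-adjoint and
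bounded, and tend strongly to $0$. As $\Lambda$ is closed,
$\Lambda(c_k^{1/2})\to\Lambda a$ weakly. The norms converge too, so
$\|\Lambda d_k\|\to0$.

We have $c_k-c=d_k^2+ad_k+d_ka$, and $\rho(d_k^2)\to0$ by domination. Fix
$\eta>0$, put $l_k=\chi_\eta(|d_k|)$, and write
\[
ad_k=a(1-l_k)d_k+(l_ka)^*d_k .
\]
By \eqref{eq:pol2}, the value of $\rho$ on the first term has modulus at
most $4[a]\max\{\eta,\|\Lambda d_k\|\}$. Its value on the second tends to
$0$ by \eqref{eq:pol1}, since
$\|\Lambda(l_ka)\|\le\eta^{-1}\|d_k\Lambda a\|\to0$. As $\eta$ is arbitrary,
$\rho(ad_k)\to0$. The same estimates apply to the adjoint $d_ka$.
\end{proof}

Let $g(t)=1/\cosh\pi t$, a probability density on $\R$, and define
\[
Gy=\int_\R\sigma_t(y)\,g(t)\,dt\qquad(y\in\fm).
\]
Writing $\mu$ as a sum of normal positive functionals shows that
$\mu(Gy)=\mu(y)$ for $y\ge0$. So $G$ maps $\fm$ to itself.

If $p<\infty$ and $\rho$ is dominated, then $t\mapsto\rho(\sigma_ty)$ is
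bounded and continuous, and
\begin{equation}
\label{eq:swap}
\rho(Gy)=\int_\R\rho(\sigma_ty)\,g(t)\,dt .
\end{equation}
Indeed, we may assume that $y\ge0$, and continuity then follows from
Lemma~\ref{lemma:conv}. For \eqref{eq:swap}, apply that lemma to
$c_k=\int\sigma_t(y)\,d\nu_k(t)$, where the $\nu_k$ are finitely supported
probability measures converging weakly to $g\,dt$.

\begin{lemma}
\label{lemma:weak}
Let $p<\infty$, let $y\in\fm$ be self-adjoint, and let $w=Gy$. Then
\[
\|w\|\le\|y\|,\qquad \mu(w_+)\le\|y\|_1,\qquad
\mu(\chi_t(w))^{1/p}\le\|y\|_p/t\quad(t>0).
\]
\end{lemma}

\begin{proof}
The first inequality is clear. The Fourier transform of $g$ is
$1/\cosh(s/2)$, so
\[
\Lambda w=\int\Delta^{it}\Lambda y\,g(t)\,dt
=2\Delta^{1/2}(1+\Delta)^{-1}\Lambda y .
\]
For self-adjoint $u\in\fm$, the vectors $\Lambda u$ and $\Lambda w$ are fixed
by $J\Delta^{1/2}$. Hence
\[
\mu(uw)+\mu(wu)
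=(\Lambda w\,|\,\Lambda u)+(\Delta^{1/2}\Lambda w\,|\,\Delta^{1/2}\Lambda u)
=2\langle y,u\rangle .
\]
Take $u=e=\chi_t(w)$, which is integrable because $t^2e\le w^2$, and which
commutes with $w$. By (L1) and (L2),
\[
t\mu(e)\le\mu(we)=\langle y,e\rangle\le\|y\|_p\,\mu(e)^{1/q}.
\]
This is the third inequality. Similarly $\mu(we)\le\|y\|_1$, and letting
$t\to0$ gives the second.
\end{proof}

We can now take the third step.

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
First let $\rho$ be a functional of norm at most $1$ for $\|\cdot\|_p$. Its
charge is $p$-bounded, by (L1). By (L2) and the bipolar theorem, $\rho$ is
the pointwise limit of a net $\langle-,u_\alpha\rangle$ with
$\|u_\alpha\|_q\le1$. By (L1)--(L3), the functionals
$\langle-,u_\alpha\otimes u_\alpha^*\rangle$ for the space $X\otimes X$ also
have norm at most $1$. Any weak$^*$ cluster point $\rho'$ of them satisfies
\begin{equation}
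\label{eq:product}
\|\rho'\|\le1,\qquad\rho'(e\otimes f)=\rho(e)\overline{\rho(f)} .
\end{equation}
Iterating this construction shows that the charge of $\rho$ is stably
$p$-bounded.

Conversely, let $m_0,m_1,\ldots$ be $p$-bounded charges, each a square of
the one before. By Lemma~\ref{lemma:linear}, $m_k$ extends to a dominated
functional $\rho_k$ for the space $X^{\otimes2^k}$. Write $\rho=\rho_0$. The
identity
\[
\rho_{k+1}(x\otimes y^*)=\rho_k(x)\overline{\rho_k(y)}
\]
holds for simple $x$ and $y$. It extends to positive $x$ and $y$ of finite
weight, because $x\otimes y-x_\delta\otimes y_\delta$ is positive with norm
and weight tending to $0$. By linearity, it holds on the span of those
elements.

Fix a nonzero $x\in\fm$. Put $x_0=x$ and $x_{k+1}=x_k\otimes x_k^*$. For
$k\ge1$ and $n=2^k$,
\begin{equation}
\label{eq:power}
\rho_k(\sigma_tx_k)=|\rho(\sigma_tx)|^n,\qquad
\|x_k\|_r\le\|x\|_r^n\quad(1\le r\le\infty).
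\end{equation}
If $p=\infty$, splitting $x_k$ into four positive parts gives
$|\rho(x)|^n\le4\|x\|^n$, and we finish by taking $n$th roots.

Suppose that $p<\infty$, and put $A=\|x\|$, $B=\|x\|_1$ and $C=\|x\|_p$.
Apply Lemma~\ref{lemma:weak} to the real and imaginary parts of $\pm x_k$.
This gives $Gx_k=w_1-w_2+iw_3-iw_4$, where each $w=w_j$ is positive and
\[
\|w\|\le A^n,\qquad\mu(w)\le B^n,\qquad\mu(\chi_t(w))^{1/p}\le C^n/t .
\]
We claim that $|\rho_k(w)|\le(1+\kappa n)C^n$, with $\kappa\ge0$ independent
of $n$. For $p=1$, domination gives this with $\kappa=0$. For $p>1$, define
$s>0$ by $s^{1/q}B^{1/p}=C$, so that $s\le A$ by (L1). Then
\eqref{eq:layer} and \eqref{eq:holder} give
\[
|\rho_k(w)|\le s^{n/q}B^{n/p}+\int_{s^n}^{A^n}\frac{C^n}{t}\,dt
=\bigl(1+n\log(A/s)\bigr)C^n,
\]
as claimed. Combining the claim with \eqref{eq:swap} and \eqref{eq:power},
\[
\int_\R|\rho(\sigma_tx)|^n\,g(t)\,dt=\rho_k(Gx_k)\le4(1+\kappa n)\,C^n .
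\]
Take $n$th roots and let $k\to\infty$. Since $g>0$ and
$t\mapsto\rho(\sigma_tx)$ is bounded and continuous, the left-hand side
tends to $\sup_t|\rho(\sigma_tx)|$. Hence $|\rho(x)|\le C=\|x\|_p$.
\end{proof}

\section{Integration on all von Neumann algebras}
\label{sec:all}

A \textbf{map} of spaces $\pi\colon Y\to X$ is a normal $*$-homomorphism
$M_Y\to M_X$, not necessarily unital, such that $\mu_X\pi=\mu_Y$. It is an
\textbf{embedding} if its image is $\pi(1)M_X\pi(1)$. Two embeddings $i$ and
$j$ into $X$ are \textbf{complementary} if $i(1)+j(1)=1$. Spaces and maps
form a category $\NC$, and the embeddings form a subcategory $\NC_\emb$. An
integrable projection $e$ determines a finite space $X_e=(eMe,\mu|_{eMe})$
and an embedding $i_e\colon X_e\to X$.

A \textbf{pair} $(F,v)$ is a functor $F\colon\NC\to\Ban$ with an element
$v_X\in F(X)$ for each finite $X$. A map of pairs is a natural
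transformation preserving these elements. We put
$v^X_e=(Fi_e)(v_{X_e})$. Axioms (I) and (III) are imposed for finite $X$,
and (II) now says that $(F\pi)(v_Y)=v_X$ for every unital map
$\pi\colon Y\to X$ of finite spaces. As in the Introduction, $\Q^p$ consists
of the pairs satisfying (I), (II) and (S). Define $\Q^p_\emb$ in the same
way, but using functors on $\NC_\emb$ and omitting (II).

\begin{lemma}
\label{lemma:formal}
Under axiom \textup{(I)}, the function $e\mapsto v^X_e$ is additive on
orthogonal integrable projections, and
\[
(F\pi)(v^Y_e)=v^X_{\pi(e)}
\]
for every embedding $\pi\colon Y\to X$. If \textup{(II)} also holds, this
equation is true for every map $\pi$.
\end{lemma}

\begin{proof}
Additivity is (I) for the space $X_{e+f}$, pushed forward to $X$. Taking
$Y=Z=X=0$ in (I) gives $v_0=0$. Taking just $Z=0$ then shows that
isomorphisms preserve $v$.

Any map $\pi$ restricts to a unital map $\pi'\colon Y_e\to X_{\pi(e)}$ with
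$\pi i_e=i_{\pi(e)}\pi'$. If $\pi$ is an embedding then $\pi'$ is an
isomorphism. So in both cases $F\pi'$ preserves $v$, and the equation follows.
\end{proof}

\begin{lemma}
\label{lemma:object}
Every map $\pi\colon Y\to X$ induces a contraction $L^p(Y)\to L^p(X)$
agreeing with $\pi$ on simple elements. The resulting pair $(L^p,I)$ is an
object of $\Q^p$, and restricts to an object of $\Q^p_\emb$.
\end{lemma}

\begin{proof}
Let $\rho$ be a functional on $\fm_X$ of norm at most $1$. By
Theorem~\ref{thm:scalar}, its charge is stably $p$-bounded. The tensor
powers of $\pi$ preserve weights, by the formula for a tensor product of
sums of functionals. Pulling back the successive squares along them shows
that the charge $\rho\pi$ is stably $p$-bounded. So by
Theorem~\ref{thm:scalar} again, $|\rho(\pi x)|\le\|x\|_p$ for simple $x$.
Hence $\|\pi x\|_p\le\|x\|_p$, and $\pi$ extends by continuity.

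We have $I^X_e=e$, so (I) and (II) hold. Axiom (S) is given by
Theorem~\ref{thm:scalar}. For $\F=\R$, note that a real functional on the
self-adjoint part of $\fm$ has a complex-linear extension of the same norm,
since $\|\operatorname{Re}x\|_p\le\|x\|_p$.
\end{proof}

\begin{thm}[Universal properties of the noncommutative $L^p$ functors]
\label{thm:main}
Let $1\le p\le\infty$.
\begin{enumerate}
\item $(L^p,I)$ is initial in $\Q^p_\emb$.
\item $(L^p,I)$ is initial in $\Q^p$.
\item Any pair receiving a map from $(L^p,I)$ belongs to $\Q^p$, and
likewise for $\Q^p_\emb$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(F,v)$ be an object of either category.

\paragraph{Uniqueness}
For any map $\psi\colon(L^p,I)\to(F,v)$, naturality with respect to $i_e$
gives $\psi_X(e)=v^X_e$. The simple elements are dense, so this determines
$\psi_X$.

\paragraph{Existence}
Take any integrable projections $e_1,\ldots,e_n$, not necessarily commuting,
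and any $c_1,\ldots,c_n\in\F$. For $\lambda$ in the unit ball of $F(X)^*$,
axiom (S) and Theorem~\ref{thm:scalar} give
$|\sum c_j\lambda(v^X_{e_j})|\le\|\sum c_je_j\|_p$. So by the Hahn--Banach
theorem,
\[
\Bigl\|\sum c_jv^X_{e_j}\Bigr\|\le\Bigl\|\sum c_je_j\Bigr\|_p .
\]
Thus $e\mapsto v^X_e$ extends to a well-defined linear contraction on the
simple elements, and hence to a contraction $\psi_X\colon L^p(X)\to F(X)$.
For finite $X$ it sends $I_X$ to $v_X$. By Lemma~\ref{lemma:formal}, each
naturality square commutes on projections, and therefore everywhere. This
proves the first two parts.

For the third, let $\psi\colon(L^p,I)\to(F,v)$ be a map to an arbitrary
pair. Applying $\psi$ to the equations (I) and (II) for $(L^p,I)$ gives the
same equations for $(F,v)$. Every charge of $(F,v)$ has the form
$e\mapsto\lambda\psi_X(e)$, so it is a charge of $(L^p,I)$. Hence (S) holds.
\end{proof}

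The next axiom is a weak form of Fubini's theorem. It is independent of $p$
and involves no iteration.
\begin{itemize}
\item[\textbf{(V)}] For each $X$ and each $\lambda$ in the unit ball of
$F(X)^*$, there is some $\lambda'$ in the unit ball of $F(X\otimes X)^*$
such that
$\lambda'(v^{X\otimes X}_{e\otimes f})
=\lambda(v^X_e)\overline{\lambda(v^X_f)}$
for all integrable $e$ and $f$.
\end{itemize}

\begin{cor}
\label{cor:fubini}
$(L^p,I)$ is initial among the pairs satisfying \textup{(I)}, \textup{(II)},
\textup{(III)} and \textup{(V)}.
\end{cor}

\begin{proof}
Axiom (III) makes every charge of the pair $p$-bounded, and (V) provides a
square that is again a charge of the pair. So these pairs belong to $\Q^p$.
By \eqref{eq:product}, $(L^p,I)$ is one of them; for $\F=\R$, take the real
part of $\rho'$.
\end{proof}

Let $(\F,t)$ be the constant functor $\F$ with the elements $t_X=\mu_X(1)$.
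Its charges are the multiples $c\mu$ with $|c|\le1$, and $c\mu$ has square
$|c|^2\mu\otimes\mu$. Hence $(\F,t)\in\Q^1$.

\begin{propn}[Characterization of the integral]
\label{propn:int}
The only map $(L^1,I)\to(\F,t)$ is the integral. Its component at $X$ is the
continuous linear extension of $\mu_X$.
\end{propn}

\begin{proof}
The map provided by Theorem~\ref{thm:main} sends $e$ to $\mu(e)$. So does
the contraction $x\mapsto\omega_x(1)$, which extends $\mu$.
\end{proof}

\begin{remark}
\label{rmk:classical}
Theorem~\ref{thm:main} contains Leinster's theorem, in the following sense.
Its proof used only Lemma~\ref{lemma:formal} and the fact that every
integrable projection comes from an embedding. It therefore applies equally
to functors on his category of finite measure spaces and measure-preserving
partial maps. (There, (S) includes the requirement that the charges vanish
on null sets.)

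By induction, axioms (III) and (IV) imply that
\begin{equation}
\label{eq:orth}
\Bigl\|\sum c_jv^X_{e_j}\Bigr\|\le\Bigl(\sum|c_j|^p\mu(e_j)\Bigr)^{1/p}
\end{equation}
for \emph{orthogonal} integrable projections $e_j$, with the usual reading
for $p=\infty$. On a commutative algebra every simple element is a
combination of orthogonal projections, so \eqref{eq:orth} and the easy half
of Theorem~\ref{thm:scalar} give (S). The converse fails for $p>1$: the
functor $L^p\oplus\F$, with the sum norm and the elements $(I_X,0)$,
satisfies (I), (II) and (S) but not (IV).
\end{remark}

\begin{remarks}
\begin{enumerate}
\item For $1<p<\infty$, no finite number of squarings is enough, even
classically. Fix $N\ge1$ and $c>0$. On $\mathbb N$, put $f(j)=2^{(N+1)^j}$,
$\mu(\{j\})=cf(j)^{-q}$ and $m=f\mu$. For $n\le N$, the values of
$f^{\otimes n}$ are powers of $2$, each taken at most $n!$ times. So
$t^q\mu^{\otimes n}(f^{\otimes n}>t)\le2\,n!\,c^n$ for all $t>0$, whence
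\[
m^{\otimes n}(E)\le p\,(2\,n!\,c^n)^{1/q}\,\mu^{\otimes n}(E)^{1/p}
\]
for every set $E$. For small $c$, all these powers are $p$-bounded. But
$f\notin L^q(\mu)$.

\item The complex conjugate in the definition of a square is needed. Let
$p=2$ and $\mu=\tr(D\,\cdot\,)$ on $M_2(\C)$, with
$D=\operatorname{diag}(1,\varepsilon)$ and $0<\varepsilon<1$. Let $u$ be the
matrix unit $e_{21}$ and $\rho=\mu(u^*\,\cdot\,)$. Every power
$\rho^{\otimes n}$ is $2$-bounded, by the Cauchy--Schwarz inequality. Yet
$\rho(u)=1$ and $\|u\|_2=\varepsilon^{1/4}$.

\item The range of $p$ cannot be extended below $1$. In the same space, let
$e$ project onto a unit vector $\xi$ that is not an eigenvector of $D$. For
$p<1$, Jensen's inequality gives
$\|D^{1/2p}eD^{1/2p}\|_p=(D^{1/p}\xi\,|\,\xi)>\mu(e)^{1/p}$. So $L^p$ itself
violates the bound on projections.
\end{enumerate}
\end{remarks}

\section{Integration under the classical axioms}
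\label{sec:old}

We now prove Theorem~2, beginning with a reformulation. The
\textbf{variation} of an $\F$-valued charge $m$ is the supremum of the
$\ell^q$ norms of the vectors $\bigl(m(e_j)\mu(e_j)^{-1/p}\bigr)_j$, over
all finite orthogonal families of nonzero integrable projections.

\begin{lemma}
\label{lemma:var}
Axioms \textup{(I)--(IV)} suffice at $X$ if and only if every $\F$-valued
charge on $X$ of variation at most $1$ extends to a contraction
$L^p(X)\to\F$.
\end{lemma}

\begin{proof}
By \eqref{eq:orth}, the charges of a pair satisfying (I)--(IV) have
variation at most $1$. If they all extend, then the existence argument of
Theorem~\ref{thm:main} produces the required contraction.

Conversely, let $W(Y)$ be the dual of the normed space of $\F$-valued
charges of finite variation on $Y$. For finite $Y$, let $v_Y$ be evaluation
at $1$. Pulling back charges does not increase variation, so $(W,v)$ is a
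pair, and it plainly satisfies (I)--(III). For complementary embeddings $i$
and $j$, the variations of $mi$ and $mj$ form a vector whose $\ell^q$ norm is
at most the variation of $m$. So (IV) holds, by H\"older's inequality.

If the axioms suffice at $X$, we obtain a contraction $L^p(X)\to W(X)$.
Composing it with evaluation at a charge of variation at most $1$ extends
that charge.
\end{proof}

\begin{proof}[Proof of Theorem~2]
Let $X=(M,\mu)$ be finite. Write $M_\F$ for $M$ if $\F=\C$, and for its
self-adjoint part if $\F=\R$. Let $K$ be the set of elements
$x=\sum c_je_j$, with $c_j\in\F$ and the $e_j$ orthogonal projections, such
that $\mu(|x|^p)\le1$ (or $\|x\|\le1$ if $p=\infty$). The variation of a
linear functional $\rho$ is $\sup_K|\rho|$.

\paragraph{Sufficiency}
Suppose that $M$ has no type $\mathrm I_2$ summand. By the Bunce--Wright
theorem, a charge of variation at most $1$ extends to a bounded functional
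$\rho$ with $\sup_K|\rho|\le1$. We need $|\rho(x)|\le\|x\|_p$ on $M_\F$.

If $M$ is commutative, or if $\F=\R$ and either $\mu$ is a trace or
$p=\infty$, then each $x\in M_\F$ with $\|x\|_p\le1$ is an operator norm
limit of elements of $K$. If $\F=\C$ and $p=\infty$, then the unitaries are
such limits, and their closed convex hull is the unit ball by the Russo--Dye
theorem. Finally, if $\F=\R$ and $p=1$, then $|\rho(a)|\le\mu(a)$ for
$a\ge0$, and we use Haagerup's formula \cite[Lemma~1.2]{HaW}
\[
\|x\|_1=\inf\{\mu(a)+\mu(b):x=a-b,\ a,b\ge0\}\qquad(x=x^*).
\]

For the rest of the proof, suppose that the axioms suffice at $X$.

\paragraph{There is no type $\mathrm I_2$ summand}
Such a summand has the form $L^\infty(\Omega,\nu;M_2(\C))$. On it,
$\mu=\int\tr(D\,\cdot\,)\,d\nu$, where the least eigenvalue $r$ of $D$ is
positive almost everywhere. The function $h(P)=(P_{11}-P_{22})^3$ is
additive on orthogonal projections in $M_2(\C)$, and $|h(P)|\le\tr P$. So
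\[
m(e)=\int r\,h(e)\,d\nu,
\]
extended by zero on the complementary summand, is a real charge with
$|m|\le\mu$. It therefore has finite variation.

On the constant projections
\[
\frac12\begin{pmatrix}1+\cos\alpha&\sin\alpha\\
\sin\alpha&1-\cos\alpha\end{pmatrix},
\]
the value of $m$ is a fixed nonzero multiple of $\cos^3\alpha$. This is not
an affine function of $(\cos\alpha,\sin\alpha)$. So $m$ has no linear
extension, contradicting Lemma~\ref{lemma:var}.

\paragraph{If $1<p<\infty$ then $\mu$ is a trace}
For $x,u\in M$ and $|\operatorname{Re}s|\le1/4$, put
\[
h_s(x,u)=\bigl(\Delta^{1/4+s}\Lambda x\,\big|\,\Delta^{1/4}\Lambda(u^*)\bigr).
\]
This is bilinear and bounded by $\mu(1)\|x\|\|u\|$. It is continuous in $s$
and analytic inside the strip, and $h_{it}(x,u)=\langle\sigma_tx,u\rangle$.

Let $x$ be a combination of orthogonal projections. Then $x$ is normal, so
$\|\Delta^\beta\Lambda x\|^2\le\mu(|x|^2)$ for $0\le\beta\le1/2$. Also
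$\|\Delta^{1/4}\Lambda(u^*)\|=\|u\|_2$. Together with (L1) and (L2), this
gives
\begin{equation}
\label{eq:ends}
\begin{aligned}
|h_s(x,u)|&\le\mu(|x|^2)^{1/2}\|u\|_2
&&(|\operatorname{Re}s|\le1/4),\\
|h_s(x,u)|&\le\min\{\|x\|\|u\|_1,\ \mu(|x|)\|u\|\}
&&(\operatorname{Re}s=0).
\end{aligned}
\end{equation}

We interpolate between these bounds. Let $x=\sum c_je_j\in K$ with all
$c_j\ne0$, and put $x(z)=\sum(c_j/|c_j|)\,|c_j|^{pz}e_j$. Let $\|u\|_q<1$.
By \cite[Lemma~2.5]{Sta}, there is an entire function $u(z)$ with values in
a finite-dimensional subspace of $M$, bounded for
$0\le\operatorname{Re}z\le1$, such that
\[
u(1/p)=u,\qquad\|u(it)\|_1\le1,\qquad\|u(1+it)\|\le1\qquad(t\in\R).
\]
By the definition of the interpolation norm, $\|u(\frac12+it)\|_2\le1$.

Let $t\in\R$, and let $r$ be real with $|r|\le b=1/(2\max\{p,q\})$. Apply
the three lines theorem to
\[
\begin{aligned}
z&\mapsto h_{it+rpz}(x(z),u(z))
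&&\text{on }0\le\operatorname{Re}z\le\tfrac12,&&\text{if }p\ge2,\\
z&\mapsto h_{it+rq(1-z)}(x(z),u(z))
&&\text{on }\tfrac12\le\operatorname{Re}z\le1,&&\text{if }p<2.
\end{aligned}
\]
By \eqref{eq:ends}, the boundary values have modulus at most $1$. Evaluating
at $z=1/p$, we obtain
\begin{equation}
\label{eq:strip}
|h_s(x,u)|\le\|u\|_q\qquad(x\in K,\ u\in M,\ |\operatorname{Re}s|\le b).
\end{equation}

Now let $x$ be self-adjoint with $\|x\|_p=1$. By Lemma~\ref{lemma:var},
every bounded functional $\rho$ on $M_\F$ satisfies
$|\rho(x)|\le\sup_K|\rho|$. So $x$ lies in the operator norm closed convex
hull of $K$, and \eqref{eq:strip} holds for $x$ too. Thus
$s\mapsto h_s(x,-)$ is an analytic map from the strip
$|\operatorname{Re}s|<b$ into the unit ball of the complex space
$(L^q)^*=L^p$. Its value at $0$ is the unit vector $x$. Since $L^p$ is
uniformly convex \cite{Ko}, the maximum principle forces this map to be
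constant. Hence $\sigma_tx=x$ for all $t$. The modular group is therefore
trivial, and $\mu$ is a trace.

\paragraph{If $\F=\C$ and $p<\infty$ then $M$ is commutative}
Otherwise, $M$ contains a nonzero partial isometry $u$ with orthogonal
initial and final projections. Put $f=u^*u+uu^*$ and
$\rho=\langle-,u\rangle$. The norm of $\rho$ on $L^p(X)$ is $\|u\|_q$. Since
$\zeta u+\bar\zeta u^*\le f$ whenever $|\zeta|=1$, every projection $e$
satisfies
\[
|\rho(e)|\le\tfrac12\omega_e(f)\le\tfrac12\mu(e).
\]
If $p=1$, the variation of $\rho$ is therefore at most $1/2$, while
$\|u\|=1$. If $p>1$ then $\mu$ is a trace, and for orthogonal $e_j$,
\[
\sum|\rho(e_j)|^q\mu(e_j)^{1-q}
\le2^{-q}\sum\omega_{e_j}(f)
\le2^{-q}\mu(f)=2^{1-q}\|u\|_q^q .
\]
In both cases the variation of $\rho$ is strictly less than its norm,
contradicting Lemma~\ref{lemma:var}.
\end{proof}

\end{document}
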